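\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\RR{\mathbb{R}^2_+}
\def\eps{\varepsilon}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\one{\mathbf{1}}

\begin{document}

\title[Traveling fronts for arbitrary boundary reactions]
{Traveling fronts in a half-plane\\ for arbitrary boundary reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all traveling fronts of the heat equation in a half-plane with a Neumann
boundary reaction, assuming only that the reaction is continuous and vanishes at the
two limiting states. A variational condition, which is necessary and sufficient,
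decides whether a given number is the speed of a front. For each speed the front is
unique up to translations, and it is monotone. We also compute the leading term of
the front at infinity, under local assumptions on the reaction. This extends a
theorem of Cabr\'e, C\'onsul, and Mand\'e on bistable and combustion reactions. The
proofs use the equation satisfied by the inverse function of the trace of the front,
together with a planar argument on nodal domains.
\end{abstract}

\maketitle

\section{Introduction}

We consider the heat equation in $\RR=\{(x,y)\in\R^2 : x>0\}$ with a reaction that
acts only on the boundary,
\begin{equation*}
\begin{cases}
w_t-\Delta w=0&\text{ in }\RR\times(0,\infty)\\
-w_x=f(w)&\text{ on }\partial\RR\times(0,\infty).
\end{cases}
\end{equation*}
A wave $w=u(x,y-ct)$ moving along the boundary with speed $c\in\R$ corresponds to a
solution of
\begin{equation}\label{problem}
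\begin{cases}
\Delta u+cu_y=0&\text{ in }\RR\\
-u_x=f(u)&\text{ on }\partial\RR.
\end{cases}
\end{equation}
We are interested in the waves that join the states $1$ and $0$:
\begin{equation}\label{limits}
\lim_{y\to-\infty}u(0,y)=1\quad\text{ and }\quad\lim_{y\to+\infty}u(0,y)=0.
\end{equation}

Cabr\'e, C\'onsul, and Mand\'e~\cite{CCM} solved this problem for bistable and
combustion nonlinearities. Our only standing assumption is
\begin{equation}\label{standing}
f\in C([0,1])\quad\text{ and }\quad f(0)=f(1)=0.
\end{equation}
We extend $f$ by zero outside $[0,1]$, and for $\theta\in[0,1)$ and $t\in\R$ we write
$$
F_\theta(t):=\int_\theta^{\theta+t^+}f(s)\,ds,\qquad F:=F_0 .
$$

\begin{defi}\label{def}
{\rm (a)} A solution of \eqref{problem} is a function
$u\in C^2(\RR)\cap C(\overline{\RR})$, with $0\le u\le 1$ and with $u_x$ continuous
up to $\partial\RR$, that satisfies \eqref{problem} pointwise. If \eqref{limits}
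also holds, we call $u$ a front with speed $c$.

{\rm (b)} The threshold speed of the level $\theta\in[0,1)$ is
\begin{equation}\label{sigma}
\sigma(\theta):=\sup_{w\in C_c^\infty(\overline{\RR})\setminus\{0\}}
\frac{2\int_\R e^yF_\theta(w(0,y))\,dy}{\int_{\RR}e^y|\nabla w|^2\,dxdy}\in[0,+\infty].
\end{equation}
\end{defi}

The transformation
\begin{equation}\label{reflect}
(c,\ f(s),\ u(x,y))\longmapsto(-c,\ -f(1-s),\ 1-u(x,-y))
\end{equation}
takes fronts to fronts and changes the sign of $F(1)$. It is therefore enough to
describe the fronts with $c\geq0$. This is done in our main result, where $g\sim h$
means $g/h\to1$.

\begin{theo}\label{Main}
Let $f$ satisfy \eqref{standing}.

{\rm (i)} The speed of every front has the sign of $F(1)$. A front with speed $c>0$
exists if and only if
\begin{equation}\label{criterion}
\sigma(0)\le c<\sigma(\theta)\quad\text{ for all }\theta\in(0,1).
\end{equation}
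A front with speed $0$ exists if and only if $F(1)=0$ and $F<0$ in $(0,1)$.

{\rm (ii)} For every $c\in\R$ there is, up to translations in $y$, at most one front
with speed~$c$.

{\rm (iii)} Every front $u$ is strictly decreasing in $y$, with $u(x,-\infty)=1$ and
$u(x,+\infty)=0$, for all $x\ge0$. If $c>0$, then $u(x,y)\to0$ as $x\to+\infty$. If
$f\ge0$, then $u_x\le0$.

\smallskip
In the remaining parts, $u$ is a front with speed $c>0$ and $v:=u(0,\cdot)$.
\smallskip

{\rm (iv)} If $f\le0$ near $0$, then $c=\sigma(0)$ and
$\int_{\RR}e^{cy}(u^2+|\nabla u|^2)\,dxdy<\infty$. If moreover $\tilde f$ satisfies
\eqref{standing} and its primitive satisfies $\tilde F\ge F$ and
$\tilde F\not\equiv F$, then every front for $\tilde f$ has speed larger than $c$.

{\rm (v)} As $y\to-\infty$, we have $\int_y^0f(v(z))\,dz\sim2\sqrt{c|y|/\pi}$. If $f$
is nonincreasing near $1$, then
\begin{equation}\label{flux}
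f(v(y))\sim\sqrt{c/\pi}\ |y|^{-1/2}.
\end{equation}
If $f\in C^1([0,1])$ and $f'(1)<0$, then
\begin{equation}\label{asyneg}
-v'(y)\sim\frac{\sqrt{c/\pi}}{2|f'(1)|}\,|y|^{-3/2}\quad\text{ and }\quad
1-v(y)\sim\frac{\sqrt{c/\pi}}{|f'(1)|}\,|y|^{-1/2}.
\end{equation}

{\rm (vi)} Let $f\in C^{1,\gamma}([0,1])$ for some $\gamma\in(0,1)$, and let
$a:=f'(0)$. Then $c\ge2a$ and, as $y\to+\infty$,
\begin{equation}\label{asypos}
v(y)\sim
\begin{cases}
\mu\,y^{-3/2}e^{-cy}&\text{ if }a<0,\\
\mu\,y^{-1/2}e^{-cy}&\text{ if }a=0\text{ and }c=\sigma(0),\\
\mu\,e^{-\lambda_+y}&\text{ if }0<2a<c\text{ and }c=\sigma(0),\\
\mu\,e^{-\lambda_-y}&\text{ if }0<2a<c\text{ and }c>\sigma(0),\\
\mu\,y^ke^{-cy/2}&\text{ if }2a=c.
\end{cases}
\end{equation}
Here $\mu>0$, $k\in\{0,1\}$, and $\lambda_\pm=(c\pm\sqrt{c^2-4a^2})/2$. In the first
two cases $\mu$ equals, respectively,
$$
\frac{\sqrt{c/\pi}}{2|a|}\int_\R e^{cz}v(z)\,dz\qquad\text{ and }\qquad
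\frac1{\sqrt{\pi c}}\int_\R e^{cz}f(v(z))\,dz,
$$
and in the first case we also have $v'\sim-cv$. In the one case not listed, $a=0$
and $c>\sigma(0)$, there is no $\lambda>0$ for which $v=O(e^{-\lambda y})$.
\end{theo}

Condition \eqref{criterion} has the following consequences for the set of speeds.

\begin{coro}\label{speeds}
Let $f$ satisfy \eqref{standing} and $F(1)>0$, and let $\CC$ be the set of speeds of
its fronts.

{\rm (a)} $\CC$ is either empty or an interval with minimum $\sigma(0)$. We have
$0<\sigma(0)\le4\sup_{0<s\le1}F(s)/s^2$, and $\sigma(0)\ge2f'(0)$ if
$f\in C^1([0,1])$.

{\rm (b)} If $F\le0$ in $[0,\beta]$ and $f>0$ in $(\beta,1)$ for some
$\beta\in(0,1)$, then $\CC$ is not empty.

{\rm (c)} If $f>0$ in $(0,1)$, then $\CC=\{c\in\R: c\ge\sigma(0)\}$. If in addition
$f\in C^1([0,1])$ and $F(s)\le f'(0)s^2/2$ in $[0,1]$, then $\CC=[2f'(0),+\infty)$.

{\rm (d)} Let $f\in C^1([0,1])$ and $\CC\neq\emptyset$. If $f>0$ in $(0,\delta)$ for
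some $\delta>0$, then $\CC=[\sigma(0),c^*)$ for some $c^*>\sigma(0)$, and $c^*$ is
finite exactly when $f$ has a zero in $(0,1)$. Otherwise $\CC=\{\sigma(0)\}$.
\end{coro}

The closest earlier result is \cite[Theorem 1.2]{CCM}. It assumes that $f$ is
$C^{1,\gamma}$, that $f'\le0$ near $0$ and near $1$, and that $f$ is either bistable
with $F(1)>0$ or of combustion type. As observed in \cite{CCM}, the last assumption
may be relaxed to those of Corollary~\ref{speeds}(b). Under these hypotheses it
gives the existence, uniqueness, and monotonicity of a front, and the comparison of
speeds. When $f'(0)<0$ and $f'(1)<0$, it also gives upper and lower bounds, with
unspecified constants, of the orders appearing in \eqref{asyneg} and in the first
line of \eqref{asypos}.

Parts (i)--(iii) of Theorem~\ref{Main} require none of these hypotheses. They cover
monostable and multistable reactions, reactions with infinitely many changes of
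sign, and reactions that are not Lipschitz. Parts (v) and (vi) turn the two-sided
bounds of \cite{CCM} into asymptotic equalities, and they also apply to degenerate
zeros. For instance, if $f(s)=(1-s)^p$ near $1$, with any $p>0$, then \eqref{flux}
gives $1-v\sim(c/(\pi|y|))^{1/(2p)}$.

For Lipschitz combustion nonlinearities, a monotone front was constructed by
Caffarelli, Mellet, and Sire~\cite{CMS}. They also proved the second line of
\eqref{asypos} in that case, with an estimate for the remainder.

The case $c=0$ goes back to Cabr\'e and Sol\`a-Morales~\cite{CSo}. For
$f\in C^{1,\gamma}$ they proved that a monotone front exists if and only if the last
condition in part (i) holds, and we will use their existence result. They obtained
uniqueness when the two wells are nondegenerate. Degenerate wells, with a polynomial
control on the second derivative of the potential, are treated in \cite{DDPV}. Part
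(ii) shows that no condition at the wells is needed.

For the classical equation $u_{yy}+cu_y+f(u)=0$, it is known since the work of Fife
and McLeod~\cite{FM} that the existence of a front across intermediate zeros of $f$
depends on a comparison of speeds. Condition \eqref{criterion} is of this nature,
although here no phase plane is available. The use of exponentially weighted
energies to select a speed is due to Heinze~\cite{H} and to Lucia, Muratov, and
Novaga~\cite{LMN}. In particular, the identity $c=\sigma(0)$ in part (iv) is a form
of Heinze's formula, which also appears in \cite{CCM}. Fronts faster than the
variational speed, for interior reactions in cylinders, are studied in \cite{GMN}.

Let us describe the proof. The uniqueness argument in \cite{CCM} is the sliding
method, and it uses the sign of $f'$ near $0$ and $1$ to control the two ends of the
front. We work instead with the inverse function $Y$ of the trace $v$. Formally, it
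solves
$$
{\rm p.v.}\int_0^1k_0\big(Y(s)-Y(r)\big)\,dr=f(s)\quad\text{ for }0<s<1,
$$
for an explicit kernel $k_0$. When two such equations are subtracted, $f$
disappears. This yields a comparison principle that needs no information at
$y=-\infty$. It implies that every nodal domain of the difference of two fronts
meets $\partial\RR$ at points with arbitrarily large $y$. Two disjoint domains in a
half-plane cannot both do so, and hence no information is needed at $y=+\infty$
either. For existence we minimize the energy above the level $\theta$ on a
half-line, and then let $\theta\to0$. This produces also the fronts of infinite
energy.

Inverse functions were used for stationary nonlocal profiles by Alberti and
Bellettini~\cite{AB}, and by Carlen, Carvalho, Esposito, Lebowitz, and
Marra~\cite{CCELM}, who exploit the convexity of the energy in this variable. Planar
arguments on the nodal domains of an extension appear in the work of Frank and
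Lenzmann~\cite{FL} on fractional ground states. For $a\ge0$, part (vi) follows the
Laplace transform method, as in Carr and Chmaj~\cite{CC}.

\begin{rema}
{\rm
The set $\CC$ may be empty even if $f\geq0$, and it may be a bounded interval with
nonempty interior. Take $f\in C^1([0,1])$ satisfying \eqref{standing} and positive in
$(0,1)$ except at one point $\alpha$. Since $\sigma(\theta)=+\infty$ wherever
$f(\theta)>0$, condition \eqref{criterion} reads $\sigma(0)\le c<\sigma(\alpha)$. If
we multiply $f$ by a small $\eps>0$ in $(\alpha,1)$, then $\sigma(\alpha)=O(\eps)$
while $\sigma(0)$ stays away from zero, and there is no front. If we multiply it by
$\eps$ in $(0,\alpha)$ instead, then $\sigma(\alpha)$ does not change and $\sigma(0)$
exceeds its value for $\eps=0$ by $O(\eps)$. By Corollary~\ref{speeds}(b) for
$\eps=0$, we get $\sigma(0)<\sigma(\alpha)<+\infty$.
}
\end{rema}

In section~\ref{trace} we write the problem in terms of the trace and of its
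inverse. Section~\ref{variational} proves the existence criterion, and
section~\ref{uniqueness} proves uniqueness and monotonicity. The fronts with speed
$\sigma(0)$ are studied in section~\ref{least}, and the behavior at infinity in
section~\ref{infinity}. Theorem~\ref{Main} and Corollary~\ref{speeds} are deduced in
section~\ref{final}.

\section{The equation on the boundary}\label{trace}

Throughout this section $c\ge0$. Convolutions are always taken in the variable $y$.

\subsection{The Poisson kernel}

\begin{lem}\label{maxpr}
Let $\Omega\subset\RR$ be open, and let $w\in C^2(\Omega)\cap C(\overline\Omega)$ be
bounded. If $\Delta w+cw_y=0$ in $\Omega$ and $w\le0$ on $\partial\Omega$, then
$w\le0$ in $\Omega$.
\end{lem}

\begin{proof}
The function $B=\sqrt{1+y^2}+(1+c)(R^2-x^2)$ is positive for $0\le x\le R$ and
satisfies $\Delta B+cB_y<0$. The maximum principle in $\Omega\cap\{x<R\}$ gives
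$w\le\|w\|_\infty x/R+\eps B$ for all $\eps>0$. Let $\eps\to0$ and then $R\to\infty$.
\end{proof}

The Poisson kernel of $\Delta+c\partial_y$ in $\RR$ is (see \cite[section 6]{CCM})
$$
P_x(y)=\frac{c}{2\pi}\,e^{-cy/2}\,\frac xr\,K_1\Big(\frac{cr}2\Big),
\qquad r=\sqrt{x^2+y^2},
$$
and $P_x(y)=x/(\pi r^2)$ if $c=0$. Here $K_\nu$ is the modified Bessel function of
the second kind. It is positive and decreasing, and
$K_\nu(s)\sim\sqrt{\pi/(2s)}\,e^{-s}$ as $s\to\infty$. If $w$ is bounded and
continuous, $P_x*w$ is the bounded solution with boundary values $w$, which is
unique by Lemma~\ref{maxpr}. Hence the $P_x$ form a convolution semigroup of
probability densities. Moreover,
\begin{equation}\label{laplace}
\int_\R e^{\lambda y}P_x(y)\,dy=e^{-x\omega(\lambda)},\qquad
\omega(\lambda):=\sqrt{\lambda(c-\lambda)},\qquad 0\le{\rm Re}\,\lambda\le c,
\end{equation}
with the principal square root. For ${\rm Re}\,\lambda=0$ this holds because
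$e^{-\lambda y-x\omega(\lambda)}$ is a bounded solution. It extends to the strip by
analyticity, since $e^{cy}P_x(y)=P_x(-y)$ is integrable.

For $h>0$ we set $j_h:=P_h/h$ and
$$
A_hw(y):=\frac{w(y)-P_h*w(y)}h=\int_\R\big(w(y)-w(z)\big)j_h(y-z)\,dz.
$$
The formula for $P_x$ shows that
\begin{equation}\label{jh}
j_h(-t)=e^{ct}j_h(t)>0,\quad\text{ and }\quad j_h(t)\text{ increases as }h\text{ decreases}.
\end{equation}
The limit $j:=\lim_{h\to0}j_h$ is finite for $t\ne0$. If $c>0$, then for each $h>0$
\begin{equation}\label{jtail}
j_h(t)\sim j(t)\sim\kappa|t|^{-3/2}\quad\text{ as }t\to-\infty,
\qquad\kappa:=\tfrac12\sqrt{c/\pi}.
\end{equation}

Let $w$ be smooth and bounded together with all its derivatives. Then $W=P_x*w$ and
$W_{xx}=-W_{yy}-cW_y$ are bounded. Thus $A_hw$ converges uniformly, as $h\to0$, to
the bounded function $Aw:=-W_x(0,\cdot)$. The semigroup property gives
$-W_x=P_x*Aw$.

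\begin{lem}\label{equiv}
For a measurable function $v:\R\to[0,1]$, the following are equivalent.

{\rm (a)} $v$ agrees almost everywhere with the trace of a solution $u$ of
\eqref{problem}.

{\rm (b)} $A(\rho*v)=\rho*f(v)$ for all $\rho\in C_c^\infty(\R)$.

{\rm (c)} For all $h>0$ we have, almost everywhere,
\begin{equation}\label{integral}
v-P_h*v=\int_0^hP_x*f(v)\,dx.
\end{equation}

In this case the trace, still denoted by $v$, is uniformly continuous, $u=P_x*v$,
and $-u_x=P_x*f(v)$. Both $-u_x(h,\cdot)$ and $A_hv$ converge to $f(v)$ uniformly in
$\R$ as $h\to0$.
\end{lem}

\begin{proof}
Assume (a). Then $u=P_x*v$, and so $A_h(\rho*v)=\rho*(v-u(h,\cdot))/h$. Since $u_x$
is continuous up to the boundary, (b) follows. Assume (b). Integrating in $x$ the
identity $-\partial_xP_x*(\rho*v)=P_x*\rho*f(v)$ gives the convolution of
\eqref{integral} with an arbitrary $\rho$, and hence (c).

Assume (c). Then $\|v-P_h*v\|_\infty\le h\|f\|_\infty$. Thus $v$, modified on a null
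set, is a uniform limit of uniformly continuous functions. It follows that $f(v)$ is
uniformly continuous, and that $P_x*f(v)\to f(v)$ uniformly as $x\to0$. By
\eqref{integral}, $u:=P_x*v$ satisfies $-u_x=P_x*f(v)$. This gives (a) and the last
assertions.
\end{proof}

The strong comparison principle needs no regularity of $f$.

\begin{lem}\label{touch}
If $v_1\ge v_2$ are traces of solutions of \eqref{problem} and $v_1(y)=v_2(y)$ for
some $y$, then $v_1\equiv v_2$. In particular, the trace $v$ of a front satisfies
$0<v<1$, and it is strictly decreasing if it is nonincreasing.
\end{lem}

\begin{proof}
By Lemma~\ref{equiv}, $\int(v_1-v_2)(z)j_h(y-z)\,dz=A_hv_2(y)-A_hv_1(y)\to0$ as
$h\to0$. By \eqref{jh}, this forces $v_1\equiv v_2$. For the last statement, compare
$v$ with $0$, with $1$, and with its translates.
\end{proof}

\subsection{The inverse of the trace}

Let $k_h:=A_h\one_{(-\infty,0)}$, that is,
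$$
k_h(-d)=\int_d^\infty j_h(-t)\,dt\quad\text{ and }\quad
k_h(d)=-\int_d^\infty j_h(t)\,dt\qquad\text{ for }d>0.
$$
This function is bounded, and $k_h'=j_h$ on each of the two half-lines. For a
strictly decreasing function $Y:(0,1)\to\R$ we define
$$
T_hY(s):=\int_0^1k_h\big(Y(s)-Y(r)\big)\,dr .
$$
In what follows, $\eps_h$ denotes nonnegative constants that tend to $0$ as $h\to0$.
We call $Y$ a \emph{subprofile} if $T_hY\le f+\eps_h$ in $(0,1)$, and a
\emph{superprofile} if $T_hY\ge f-\eps_h$ in $(0,1)$.

\begin{lem}\label{inverse}
Let $\zeta:\R\to[0,1]$ be continuous, with $\zeta(-\infty)=1$ and
$\zeta(+\infty)=0$. For $s\in(0,1)$, let $Y^-_\zeta(s)$ and $Y^+_\zeta(s)$ be the
smallest and the largest solutions of $\zeta(y)=s$.

If $A_h\zeta\le f(\zeta)+\eps_h$ in $\R$, then $Y_\zeta^+$ is a subprofile. If
$A_h\zeta\ge f(\zeta)-\eps_h$ in $\R$, then $Y_\zeta^-$ is a superprofile. In
particular, every front, monotone or not, provides a subprofile and a superprofile.
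\end{lem}

\begin{proof}
By the intermediate value theorem, $Y^\pm=Y_\zeta^\pm$ are strictly decreasing, and
the functions $\zeta^\pm:=\int_0^1\one_{(-\infty,Y^\pm(r))}\,dr$ satisfy
$\zeta^-\le\zeta\le\zeta^+$. At the point $Y^+(s)$, both $\zeta$ and $\zeta^+$ equal
$s$. Therefore
$$
T_hY^+(s)=A_h\zeta^+(Y^+(s))\le A_h\zeta(Y^+(s))\le f(s)+\eps_h.
$$
The argument for $Y^-$ is the same. The last statement follows from
Lemma~\ref{equiv}.
\end{proof}

\begin{lem}\label{sign}
The speed $c\in\R$ of a front has the sign of $F(1)$. If $c\ge0$, then $F<F(1)$ in
$(0,1)$.
\end{lem}

\begin{proof}
Let $c\ge0$, let $Y$ be a subprofile, and write $d=Y(r)-Y(s)>0$ for $r<s$. We
integrate $T_hY\le f+\eps_h$ over $(\theta,1)$ and use \eqref{jh}. This gives
$$
\iint_{\theta<r<s<1}\int_d^\infty(e^{ct}-1)j_h(t)\,dt\,drds
+\int_\theta^1\!\!\int_0^\theta k_h(-d)\,drds\le F(1)-F(\theta)+\eps_h .
$$
Both terms on the left are nonnegative and do not decrease as $h\downarrow0$. The
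first is positive if $c>0$, and the second if $\theta>0$. Hence $F<F(1)$ in $(0,1)$,
$F(1)\ge0$, and $F(1)>0$ if $c>0$. By \eqref{reflect}, $c\le0$ implies $F(1)\le0$,
with strict inequality if $c<0$.
\end{proof}

\section{The variational characterization of the speeds}\label{variational}

Except in subsection~\ref{balanced}, we fix $c>0$ and write $dm=e^{cy}dy$.

\subsection{The energy of the trace}

By \eqref{jh}, the kernel $J_h(y,z):=e^{cy}j_h(y-z)$ is symmetric. For
$\varphi\in L^2(m)$ we define
$$
Q_h(\varphi):=\frac12\iint\big(\varphi(y)-\varphi(z)\big)^2J_h(y,z)\,dydz
=\int\varphi\,A_h\varphi\,dm,
$$
and we let $Q(\varphi)$ be the increasing limit of $Q_h(\varphi)$ as $h\downarrow0$.
Thus $Q$ is the same double integral with $j$ in place of $j_h$. By \eqref{laplace}
and Plancherel's theorem, $Q(\varphi)$ is the quadratic form of the Fourier
multiplier $\sqrt{\xi^2+c^2/4}$ evaluated at $e^{cy/2}\varphi$. Consequently,
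\begin{equation}\label{poincare}
\int\varphi^2\,dm\le\frac2c\,Q(\varphi),
\end{equation}
the constant is sharp, and $Q^{1/2}$ is a Hilbert norm on
$$
\HH:=\{\varphi\in L^2(m):Q(\varphi)<\infty\}=e^{-cy/2}H^{1/2}(\R).
$$
The substitution $W=e^{cy/2}w$ turns $\int_{\RR}e^{cy}|\nabla w|^2$ into
$\int_{\RR}(|\nabla W|^2+c^2W^2/4)$. Hence $Q(\varphi)$ is the minimum of the former
integral among the extensions $w\in e^{-cy/2}H^1(\RR)$ of $\varphi$, and it is
attained by $P_x*\varphi$.

Let $\HH_0$ be the set of functions in $\HH$ that vanish on some half-line
$(y_0,+\infty)$, and set
$$
E_\theta(\varphi):=\frac12Q(\varphi)-\int F_\theta(\varphi)\,dm\qquad\text{ for }\varphi\in\HH_0.
$$
Replacing $\varphi$ by $\min\{\varphi^+,1-\theta\}$ does not increase $Q$ and
preserves $F_\theta(\varphi)$. Every $\varphi\in\HH_0$ is a limit in $\HH$ of
functions in $C_c^\infty(\R)$ supported in a fixed half-line $(-\infty,y_1)$, which
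are nonnegative if $\varphi$ is. Such a half-line has finite measure $m$ and
$F_\theta$ is Lipschitz, so the energies converge as well. After the change of
variables $w(x,y)\mapsto w(cx,cy)$ in \eqref{sigma}, we obtain
\begin{equation}\label{sigma2}
\sigma(\theta)=\sup_{\varphi\in\HH_0\setminus\{0\}}\frac{2c\int F_\theta(\varphi)\,dm}{Q(\varphi)}.
\end{equation}
In particular, $\sigma(\theta)\le c$ if and only if $E_\theta\ge0$ on $\HH_0$. If
$\sigma(\theta)>c$, then $E_\theta(\psi)<0$ for some nonnegative
$\psi\in C_c^\infty(\R)$.

\subsection{An inequality for level sets}

Let $\varphi:\R\to[0,1-\theta]$ be measurable and vanish near $+\infty$. For
$s\in(\theta,1)$, put $S_s:=\{\theta+\varphi>s\}$. Fubini's theorem gives
\begin{equation}\label{cake}
\begin{split}
\int F_\theta(\varphi)\,dm&=\int_\theta^1f(s)\,m(S_s)\,ds,\\
\frac12Q_h(\varphi)&=\iint_{\theta<r<s<1}I_h(S_s,S_r)\,drds,
\end{split}
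\end{equation}
where $I_h(S,S'):=\int_S\int_{\R\setminus S'}J_h(y,z)\,dzdy$.

\begin{lem}\label{calib}
Let $\varphi$ be as above.

{\rm (a)} For every strictly decreasing $Y:(0,1)\to\R$,
$$
\frac12Q_h(\varphi)\ge\int_\theta^1m(S_s)\int_\theta^1k_h\big(Y(s)-Y(r)\big)\,dr\,ds,
$$
with equality if $S_s=(-\infty,Y(s))$ for almost every $s\in(\theta,1)$.

{\rm (b)} Let $\varphi^*$ be the nonincreasing function whose superlevel sets have
the same measure $m$ as those of $\varphi$. Then $Q(\varphi^*)\le Q(\varphi)$ and
$\int F_\theta(\varphi^*)\,dm=\int F_\theta(\varphi)\,dm$.
\end{lem}

\begin{proof}
Let $S$ and $S'$ have finite measure $m$, and let $d\ge0$. For all $y$ and $z$,
$$
\one_S(y)\big(1-\one_{S'}(z)\big)\ge\big(\one_S(y)-\one_{S'}(z)\big)\one_{\{z>y+d\}},
$$
with equality if $S=(-\infty,b)$ and $S'=(-\infty,b+d)$. Integrating against $J_h$,
we find
\begin{equation}\label{sets}
I_h(S,S')\ge k_h(-d)\,m(S)+k_h(d)\,m(S'),
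\end{equation}
with equality for such half-lines. For $d=0$, the coefficients are the one-sided
limits $k_h(0^-)$ and $k_h(0^+)$.

Part (a) follows from \eqref{cake} and \eqref{sets} with $d=Y(r)-Y(s)$. For (b), let
$r<s$ be such that $m(S_s)>0$, and take as $d$ the distance between the endpoints of
the two corresponding superlevel sets of $\varphi^*$. Then \eqref{sets} is an
equality for $\varphi^*$ and an inequality for $\varphi$, with the same right hand
side. We conclude by \eqref{cake}.
\end{proof}

Part (b) is the version for traces of the rearrangement used in \cite{H,CCM}. Part
(a) gives the necessity of our criterion.

\begin{propo}\label{necessary}
If there is a front with speed $c>0$, then \eqref{criterion} holds. If its trace $v$
is decreasing, then $(v-\theta)^+\in\HH_0$ and
\begin{equation}\label{negative}
E_\theta\big((v-\theta)^+\big)<0\quad\text{ for all }\theta\in(0,1).
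\end{equation}
\end{propo}

\begin{proof}
Let $\varphi\in\HH_0$ satisfy $0\le\varphi\le1$. We apply Lemma~\ref{calib}(a) with
$\theta=0$ and with the superprofile $Y^-_v$. By \eqref{cake},
$\frac12Q(\varphi)\ge\int F(\varphi)\,dm-\eps_h\int\varphi\,dm$. Letting $h\to0$, we
get $E_0(\varphi)\ge0$. Thus $\sigma(0)\le c$.

Next, let $\theta\in(0,1)$, $Y=Y^+_v$, and
$\varphi=\int_\theta^1\one_{(-\infty,Y(s))}\,ds$. This function vanishes for
$y\ge Y(\theta)$, and $S_s=(-\infty,Y(s))$ at every continuity point of $Y$. Since
$Y$ is a subprofile, the equality case in Lemma~\ref{calib}(a) yields, for $h\le1$,
\begin{align*}
\frac12Q_h(\varphi)&=\int_\theta^1m(S_s)\Big\{T_hY(s)-\int_0^\theta k_h\big(Y(s)-Y(r)\big)\,dr\Big\}ds\\
&\le\int\big(F_\theta(\varphi)+\eps_h\varphi\big)\,dm
-\int_\theta^1\!\!\int_0^\theta m(S_s)\,k_1\big(Y(s)-Y(r)\big)\,drds .
\end{align*}
The last integral is positive and does not depend on $h$. Hence $\varphi\in\HH_0$ and
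$E_\theta(\varphi)<0$, so that $c<\sigma(\theta)$. If $v$ is decreasing, then
$\varphi=(v-\theta)^+$.
\end{proof}

\subsection{Construction of a monotone front}

The front may have infinite energy, and so we work with differences of energies. Let
$\psi\in C_c^\infty(\R)$. The functions $A_h\psi$ converge uniformly. Away from the
support of $\psi$ they are bounded by $j*|\psi|$, and $e^{cy}j(y)=j(-y)$ is
integrable at both ends. Hence $A_h\psi\to A\psi$ in $L^1(m)$, and
$\int A\psi\,dm=0$ by the symmetry of $J_h$. For a bounded measurable function
$\varphi$ we can thus define
$$
\DD_\theta(\varphi;\psi):=\int\varphi\,A\psi\,dm+\frac12Q(\psi)
-\int\big\{F_\theta(\varphi+\psi)-F_\theta(\varphi)\big\}\,dm .
$$
This equals $E_\theta(\varphi+\psi)-E_\theta(\varphi)$ if, in addition,
$\varphi\in\HH_0$. It is continuous under convergence of $\theta$ together with
bounded pointwise convergence of $\varphi$. A common translation of $\varphi$ and
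$\psi$ multiplies it by a positive factor.

\begin{lem}\label{ends}
Assume \eqref{criterion}. Let $\theta\in[0,1)$, and let $\varphi:\R\to[0,1-\theta]$
be nonincreasing.

{\rm (a)} If $\DD_\theta(\varphi;\psi)\ge0$ for all $\psi\in C_c^\infty(-\infty,0)$,
then $\theta+\varphi(-\infty)\in\{0,1\}$. The same is true for
$\theta+\varphi(+\infty)$ if the inequality holds for all
$\psi\in C_c^\infty(0,+\infty)$.

{\rm (b)} If $\theta=0$, $\varphi(-\infty)>0$, $\varphi(+\infty)<1$, and
$\DD_0(\varphi;\psi)\ge0$ for all $\psi\in C_c^\infty(\R)$, then $\varphi$ is the
trace of a front with speed $c$.
\end{lem}

\begin{proof}
(a) Let $\ell$ be the limit in question, and suppose that $\theta+\ell\in(0,1)$.
Take $0\le\psi\in C_c^\infty(\R)$ with $E_{\theta+\ell}(\psi)<0$. For $t$ close to the
relevant end, we have $\DD_\theta(\varphi(\cdot+t);\psi)\ge0$. In the limit we obtain
$0\le\DD_\theta(\ell;\psi)=E_{\theta+\ell}(\psi)$, a contradiction.

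(b) By (a), the limits of $\varphi$ are $1$ and $0$. By \eqref{standing},
$F\in C^1(\R)$. Differentiating $\DD_0(\varphi;t\psi)$ at $t=0$ gives
$\int\varphi\,A\psi\,dm=\int f(\varphi)\psi\,dm$. We choose
$\psi(z)=e^{-cz}\rho(y-z)$. By the symmetry of $J_h$,
$$
\int\varphi\,A_h\psi\,dm=\int\psi\,A_h\varphi\,dm=A_h(\rho*\varphi)(y).
$$
Hence $A(\rho*\varphi)=\rho*f(\varphi)$, and Lemma~\ref{equiv} applies.
\end{proof}

\begin{propo}\label{sufficient}
If $c>0$ satisfies \eqref{criterion}, then there is a front with speed $c$ and
decreasing trace.
\end{propo}

\begin{proof}
For $\theta\in(0,1/2)$, we minimize $E_\theta$ among the functions in $\HH$ that
vanish on $(0,+\infty)$. The infimum is finite, since $F_\theta$ is bounded and
$m((-\infty,0))<\infty$. By truncation and Lemma~\ref{calib}(b), there is a
minimizing sequence of nonincreasing functions with values in $[0,1-\theta]$. By
Helly's theorem, a subsequence converges pointwise. Its limit $\varphi_\theta$ is a
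minimizer, by Fatou's lemma for $Q$ and dominated convergence for the potential
term. Comparison with $0$ gives $E_\theta(\varphi_\theta)\le0$, and
Lemma~\ref{ends}(a) gives $\varphi_\theta(-\infty)=1-\theta>1/2$.

Thus there is $b_\theta\ge0$ such that $v_\theta:=\varphi_\theta(\cdot-b_\theta)$
satisfies $v_\theta\ge1/2$ for $y<0$ and $v_\theta\le1/2$ for $y>0$. Along a sequence
$\theta\to0$, the functions $v_\theta$ converge pointwise to a nonincreasing function
$v$, and $b_\theta\to b\in[0,+\infty]$. We have $v(-\infty)\ge1/2\ge v(+\infty)$. By
Lemmas~\ref{ends}(b) and~\ref{touch}, it remains to check that $\DD_0(v;\psi)\ge0$
for all $\psi\in C_c^\infty(\R)$.

If $b=+\infty$, the support of $\psi$ is eventually contained in
$(-\infty,b_\theta)$. Then $\DD_\theta(v_\theta;\psi)\ge0$ by minimality, and we pass
to the limit.

If $b<+\infty$, the functions $v_\theta$ of the sequence vanish on a common
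half-line. From $E_\theta(v_\theta)\le0$, Fatou's lemma, and dominated convergence,
we get $v\in\HH_0$ and $E_0(v)\le0$. On the other hand, $E_0(v+\psi)\ge0$ because
$\sigma(0)\le c$. Hence $\DD_0(v;\psi)\ge0$ in this case too.
\end{proof}

\subsection{The balanced case}\label{balanced}

\begin{propo}\label{zero}
If $F(1)=0$ and $F<0$ in $(0,1)$, then there is a front with speed $0$ and decreasing
trace.
\end{propo}

\begin{proof}
For $f\in C^{1,\gamma}$ satisfying \eqref{standing}, this statement is the existence
part of \cite[Theorem 1.2]{CSo}. In general, let
$$
\Phi_n(s):=\sum_{i=2}^{n-2}F(i/n)\binom ni s^i(1-s)^{n-i},\qquad n\ge4.
$$
This is the Bernstein polynomial of $F$ without the terms $i=1$ and $i=n-1$. Since
$nF(1/n)$ and $nF(1-1/n)$ tend to $0$, the functions $f_n:=\Phi_n'$ converge
uniformly to $f$. Each $f_n$ satisfies \eqref{standing} and the hypotheses of the
proposition, and so it has a front with speed $0$ and decreasing trace $v_n$.

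Take $s_0$ with $f(s_0)\ne0$, and translate so that $v_n(0)=s_0$. A subsequence
converges pointwise to a nonincreasing solution $v$ of \eqref{integral}. Letting
$y\to\pm\infty$ in \eqref{integral}, we see that $\ell_\pm:=v(\pm\infty)$ are zeros
of $f$. Hence $\ell_+<s_0<\ell_-$. Lemma~\ref{sign}, applied after an affine change
of the unknown, gives
\begin{equation}\label{wells}
F(s_0)<F(\ell_-)=F(\ell_+).
\end{equation}
If $\ell_+=0$, then $F(\ell_-)=0$, so $\ell_-=1$ and we are done.

Suppose that $\ell_+>0$, so that $F(\ell_+)<0$. By Sard's theorem, $F$ has a regular
value in $(F(\ell_+),0)$. Let $s_1$ be the last point of $(0,\ell_+)$ where this
value is taken. Then $f(s_1)\ne0$ and $F<F(s_1)$ in $(s_1,\ell_+]$. Define $y_n$ by
$v_n(y_n)=s_1$. Since $v>s_1$, we have $y_n\to+\infty$ along our subsequence. Hence
any pointwise limit $\tilde v$ of a further subsequence of $v_n(\cdot+y_n)$ satisfies
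$\tilde v\le\ell_+$. The argument leading to \eqref{wells} now gives
$\tilde v(-\infty)\in(s_1,\ell_+]$ and $F(s_1)<F(\tilde v(-\infty))$. This
contradicts the choice of $s_1$.
\end{proof}

\section{Uniqueness and monotonicity}\label{uniqueness}

In this section $c\ge0$.

\subsection{A comparison principle}

Note that the next result has no hypothesis near $s=1$.

\begin{propo}\label{comparison}
Let $X$ be a subprofile and $Y$ a superprofile. If $X\le Y$ in $(0,s_0)$ for some
$s_0\in(0,1)$, then $X\le Y$ almost everywhere in $(0,1)$.
\end{propo}

\begin{proof}
Let $\tau:=X-Y$, $S:=\{\tau>0\}\subset[s_0,1)$, and $\chi:=e^{cX}\one_S$. The
function $\chi$ is bounded, since $X$ is decreasing. For $s\ne r$, the numbers
$X(s)-X(r)$ and $Y(s)-Y(r)$ have the same sign. Hence
$$
\int_0^1\int_{Y(s)-Y(r)}^{X(s)-X(r)}j_h(t)\,dt\,dr=T_hX(s)-T_hY(s)\le2\eps_h.
$$
We multiply by $\chi(s)$, integrate in $s$, and add the contributions of the pairs
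$(s,r)$ and $(r,s)$. Using $j_h(-t)=e^{ct}j_h(t)$, we obtain
$$
\iint_{\{\tau(s)>\tau(r)\}}\int_{Y(s)-Y(r)}^{X(s)-X(r)}
\big\{\chi(s)-e^{ct}\chi(r)\big\}j_h(t)\,dt\,drds\le2\eps_h\|\chi\|_\infty .
$$
In this region the lower limit of the inner integral is smaller than the upper one.
Since $t\le X(s)-X(r)$ and $\tau(s)>\tau(r)$,
$$
\chi(s)-e^{ct}\chi(r)\ge e^{cX(s)}\big\{\one_S(s)-\one_S(r)\big\}\ge0 .
$$
We keep only the pairs with $s\in S$ and $r\notin S$, use $j_h\ge j_1$ for $h\le1$,
and let $h\to0$. This gives
$$
\int_S\int_{(0,1)\setminus S}e^{cX(s)}\int_{Y(s)-Y(r)}^{X(s)-X(r)}j_1(t)\,dt\,dr\,ds\le0.
$$
The inner integral is positive, and $(0,1)\setminus S$ contains $(0,s_0)$. Therefore
$|S|=0$.
\end{proof}

\subsection{Nodal domains}

\begin{lem}\label{nodal}
Let $u$ and $U$ be fronts with speed $c$ and traces $v$ and $V$, and assume that $V$
is decreasing. Let $w:=u-U$, and let $D$ be a connected component of $\{w>0\}$ or of
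$\{w<0\}$ in $\overline{\RR}$. Then $D_0:=\{y:(0,y)\in D\}$ is nonempty and not
bounded above.
\end{lem}

\begin{proof}
The set $D$ is relatively open in $\overline{\RR}$, and $w=0$ on
$\overline D\setminus D$. Thus $Z:=U+w\one_D$ is continuous. Its trace $\zeta$ equals
$v$ in $D_0$ and $V$ elsewhere. Hence $\zeta$ takes values in $(0,1)$ and has limits
$1$ and $0$.

\smallskip
{\it Step} 1. Lemma~\ref{maxpr}, applied to $|w|-P_x*|\zeta-V|$ in $D\cap\RR$, gives
$|w|\one_D\le P_x*|\zeta-V|$. It follows that $D_0\ne\emptyset$, and that
\begin{equation}\label{paste}
Z\le P_x*\zeta\ \text{ if }w>0\text{ in }D,\qquad
Z\ge P_x*\zeta\ \text{ if }w<0\text{ in }D.
\end{equation}

\smallskip
{\it Step} 2. We claim that
\begin{equation}\label{quotient}
\frac{\zeta-Z(h,\cdot)}h\longrightarrow f(\zeta)\quad\text{ uniformly in $\R$, as }h\to0.
\end{equation}
By Lemma~\ref{equiv} there are constants $\eta_h\to0$ that bound
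$|u_x(x,y)+f(v(y))|$ and $|U_x(x,y)+f(V(y))|$ for $x\le h$. We take them so that
they also bound $|f(s)-f(s')|$ for $|s-s'|\le2h\|f\|_\infty$.

Fix $y$, and consider the segment $[0,h]\times\{y\}$. If it lies in $D$, or if it
does not meet $D$, the error in \eqref{quotient} is at most $\eta_h$. Otherwise $w$
vanishes somewhere on the segment. Since $|w_x|\le2\|f\|_\infty$, we get
$|v(y)-V(y)|\le2h\|f\|_\infty$, and thus $|f(v(y))-f(V(y))|\le\eta_h$. Therefore
$|w_x|\le3\eta_h$ and $|Z-U|\le|w|\le3h\eta_h$ on the segment. The error in
\eqref{quotient} is then at most $8\eta_h$, and the claim is proved.

\smallskip
{\it Step} 3. Suppose that $D_0\subset(-\infty,y_0)$ for some $y_0$. We set
$$
(X,Y):=(Y_\zeta^+,V^{-1})\ \text{ if }w>0\text{ in }D,\qquad
(X,Y):=(V^{-1},Y_\zeta^-)\ \text{ if }w<0\text{ in }D.
$$
By \eqref{paste}, \eqref{quotient}, and Lemma~\ref{inverse}, in both cases $X$ is a
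subprofile and $Y$ is a superprofile. Let $s_0:=\inf_{y\le y_0}\zeta(y)>0$. For
$s<s_0$, the only solution of $\zeta(y)=s$ is $V^{-1}(s)$, and so $X(s)=Y(s)$.
Proposition~\ref{comparison} gives $X\le Y$ almost everywhere. However, if
$y_1\in D_0$, then $X(s)>y_1>Y(s)$ for all $s$ strictly between $V(y_1)$ and
$\zeta(y_1)$. This is a contradiction.
\end{proof}

\begin{propo}\label{unique}
Any two fronts with the same speed $c\ge0$ are translates of each other, and their
traces are strictly decreasing.
\end{propo}

\begin{proof}
Let $u$ be a front with speed $c$. There is a front $U$ with the same speed and with
decreasing trace. This follows from Propositions~\ref{necessary}
and~\ref{sufficient} if $c>0$, and from Lemma~\ref{sign} and
Proposition~\ref{zero} if $c=0$. We translate $U$ so that $U(0,0)=u(0,0)$. It
suffices to prove that $u\equiv U$.

Suppose that $u-U$ takes both signs, and let $D^+$ and $D^-$ be components of
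$\{u>U\}$ and $\{u<U\}$ in $\overline{\RR}$. They are path connected. By
Lemma~\ref{nodal}, there are $y_1<y_2<y_3<y_4$ such that $(0,y_1)$ and $(0,y_3)$
belong to $D^+$, while $(0,y_2)$ and $(0,y_4)$ belong to $D^-$. We join the first two
points by a path in $D^+$, and the other two by a path in $D^-$. By the Jordan curve
theorem, two paths in a closed half-plane whose endpoints are interlaced on the
boundary must meet. This is impossible, since $D^+\cap D^-=\emptyset$.

Hence $u$ and $U$ are ordered. They agree at the origin, and Lemma~\ref{touch} gives
$u\equiv U$.
\end{proof}

\section{The front with least speed}\label{least}

In this section and the next, $v$ is the trace of a front with speed $c>0$. We now
know that $v$ is decreasing and that \eqref{criterion} holds. By \eqref{cake},
inequality \eqref{negative} reads
\begin{equation}\label{negative2}
\frac12Q\big((v-\theta)^+\big)<\int_\theta^1f(s)\,m(\{v>s\})\,ds .
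\end{equation}
Letting $\theta\to0$ and using \eqref{poincare} and Fatou's lemma, we deduce that
\begin{equation}\label{finite}
\int_0^1|f(s)|\,m(\{v>s\})\,ds<\infty\quad\Longrightarrow\quad
v\in\HH\ \text{ and }\ Q(v)\le2\int F(v)\,dm .
\end{equation}

\begin{propo}\label{strict}
Assume that $f\le0$ in $[0,\delta]$ for some $\delta\in(0,1)$. Then $v\in\HH$. Let
$\tilde f$ satisfy \eqref{standing}, with primitive $\tilde F\ge F$ and thresholds
$\tilde\sigma$. Then
\begin{equation}\label{gain}
\tilde\sigma(0)\ge c+\frac{2c}{Q(v)}\int(\tilde F-F)(v)\,dm .
\end{equation}
\end{propo}

\begin{proof}
The right hand side of \eqref{negative2} is positive for every $\theta$, and its
integrand is nonpositive for $s<\delta$. Hence the hypothesis in \eqref{finite}
holds.

For $0<\eps<\delta$, let $g_\eps$ be the continuous function that vanishes on
$[0,\eps]$, is affine on $[\eps,\delta]$, and is the identity on $[\delta,1]$. Then
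$g_\eps(v)\in\HH_0$ and $Q(g_\eps(v))\le(1-\eps/\delta)^{-2}Q(v)$. Since $F$ is
nonincreasing in $[0,\delta]$, we have $F(g_\eps(v))\ge F(v)$. By \eqref{sigma2} and
\eqref{finite},
$$
\tilde\sigma(0)\ge\Big(1-\frac\eps\delta\Big)^2\frac{2c}{Q(v)}
\Big\{\frac12Q(v)+\int(\tilde F-F)(g_\eps(v))\,dm\Big\}.
$$
We let $\eps\to0$ and use Fatou's lemma.
\end{proof}

\begin{propo}\label{fast}
Let $f\in C^1([0,1])$. Then $\sigma(0)\ge2f'(0)$. If $c>2f'(0)$, then $v\in L^2(m)$
if and only if $c=\sigma(0)$.
\end{propo}

\begin{proof}
For the first statement, insert $\eps\psi$ in \eqref{sigma2}, with
$0\le\psi\in C_c^\infty(\R)$, and let $\eps\to0$. Since $Q(|\psi|)\le Q(\psi)$, the
constant in \eqref{poincare} is also sharp among nonnegative functions, and we get
$\sigma(0)\ge2f'(0)$. This argument does not use the existence of a front.

As $|f(s)|\le C|s|$, the functional $E_0$ is defined and continuous on all of $\HH$.
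For $\theta=0$, the supremum in \eqref{sigma2} may therefore be taken over $\HH$. If
$v\in L^2(m)$, the hypothesis in \eqref{finite} holds, and its conclusion gives
$\sigma(0)\ge c$. Hence $c=\sigma(0)$.

Conversely, let $c=\sigma(0)>2f'(0)$. By truncation, Lemma~\ref{calib}(b), and
translation, there are nonincreasing functions $\varphi_n\in\HH_0$ with values in
$[0,1]$ such that $Q(\varphi_n)=1$ and $E_0(\varphi_n)\to0$. Monotonicity and
\eqref{poincare} give $\varphi_n^2(y)\le2e^{-cy}$. We may assume that
$\varphi_n\to\varphi$ pointwise and weakly in $\HH$.

Fix $b$ with $\max\{f'(0),0\}<b<c/2$, and let $H(s):=bs^2/2-F(s)$. Then
$$
E_0(\varphi_n)=\frac12\Big\{Q(\varphi_n)-b\int\varphi_n^2\,dm\Big\}+\int H(\varphi_n)\,dm .
$$
The quadratic form in braces is at least $(1-2b/c)Q$, and so it is weakly lower
semicontinuous. Since $H\ge0$ near $0$, we have
$H(\varphi_n)\ge-C\one_{(-\infty,y_0)}$ with $C$ and $y_0$ independent of $n$. Thus
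Fatou's lemma applies to the last term. We obtain $E_0(\varphi)\le0$ and
$\int H(\varphi)\,dm\le-(1-2b/c)/2<0$. In particular $\varphi\not\equiv0$.

Since $E_0\ge0$ on $\HH$, we have
$\DD_0(\varphi;\psi)=E_0(\varphi+\psi)-E_0(\varphi)\ge0$ for all
$\psi\in C_c^\infty(\R)$. By Lemma~\ref{ends}(b), $\varphi$ is the trace of a front
with speed $c$. By Proposition~\ref{unique}, $v$ is a translate of
$\varphi\in L^2(m)$.
\end{proof}

\section{Behavior at infinity}\label{infinity}

For $b\ge0$, let $R_b:=\int_0^\infty e^{-bx}P_x\,dx$. We have
$R_b(-t)=e^{ct}R_b(t)$. Let $b>0$. Then $\int R_b\,dy=\int R_b\,dm=1/b$, and
$R_b\in L^2(\R)$ by \eqref{laplace}. Since $P_x=xj_x\le xj$, dominated convergence
and \eqref{jtail} give
\begin{equation}\label{Rtail}
R_b(t)\sim\kappa b^{-2}|t|^{-3/2}\quad\text{ as }t\to-\infty .
\end{equation}
Integrating $-\partial_x(e^{-bx}u)=e^{-bx}P_x*(f(v)+bv)$ over $x>0$, we find
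\begin{equation}\label{resolvent}
v=R_b*\big(f(v)+bv\big)\quad\text{ for all }b>0.
\end{equation}
If $f\in C^1([0,1])$, then $f(v)+bv$ has bounded variation. Hence $v$ is absolutely
continuous, and $\phi:=-v'$ satisfies
\begin{equation}\label{linearized}
\phi=R_b*\big((f'(v)+b)\phi\big),\qquad\int_\R\phi\,dy=1.
\end{equation}
The following lemma will be used at both ends of the front.

\begin{lem}\label{tail}
Let $b>0$, and let $q$ be bounded and measurable, with $q(y)\to0$ as $y\to-\infty$.
If $\psi\in L^1(\R)$ satisfies $\psi=R_b*(q\psi)$, then $\psi$ is continuous and
$$
\lim_{y\to-\infty}|y|^{3/2}\psi(y)=\frac\kappa b\int_\R\psi\,dz .
$$
\end{lem}

\begin{proof}
Since $R_b\in L^2$, the equation shows first that $\psi\in L^2$, and then that
$\psi$ is bounded and continuous. Integrating it gives $\int q\psi=b\int\psi$. For
$y<0$, we split the convolution at $z=y/2$. By \eqref{Rtail} and dominated
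convergence,
$$
|y|^{3/2}\int_{y/2}^{\infty}R_b(y-z)\,q(z)\psi(z)\,dz\longrightarrow
\frac\kappa{b^2}\int q\psi=\frac\kappa b\int\psi\quad\text{ as }y\to-\infty.
$$
The other part is at most $b^{-1}\sup_{z\le y/2}|q\psi|$ in absolute value. Thus
$M(t):=\sup_{y\le-t}|\psi(y)|$ satisfies $M(2t)\le M(t)/4+Ct^{-3/2}$ for large $t$.
Since $2^{3/2}<4$, iteration gives $M(t)=O(t^{-3/2})$. As $q(-\infty)=0$, the other
part is then $o(|y|^{-3/2})$.
\end{proof}

\subsection{The side of the invading state}

\begin{propo}\label{behind}
Part {\rm (v)} of Theorem~{\rm\ref{Main}} holds.
\end{propo}

\begin{proof}
Fix $0\le\rho\in C_c^\infty(-1,1)$ with integral $1$, and let
$k^\rho:=A(\rho*\one_{(-\infty,0)})$. This function is bounded, and for $|t|>1$ it
equals $\rho*k_0$, where $k_0:=\lim_{h\to0}k_h$. By \eqref{jh} and \eqref{jtail}, we
have $|k^\rho(t)|\le C|t|^{-1/2}$ in $\R$, and $k^\rho(t)\sim2\kappa|t|^{-1/2}$ as
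$t\to-\infty$. Let $Y=v^{-1}$. Since $v=\int_0^1\one_{(-\infty,Y(s))}\,ds$,
Lemma~\ref{equiv}(b) gives
$$
\int_y^0\rho*f(v)\,dz=\int_0^1\int_y^0k^\rho(z-Y(s))\,dz\,ds .
$$
The inner integral is bounded by $C|y|^{1/2}$ uniformly in $s$, and for each $s$ it
is asymptotic to $4\kappa|y|^{1/2}$ as $y\to-\infty$. The left hand side differs from
$\int_y^0f(v)\,dz$ by a bounded quantity. Dominated convergence yields
$\int_y^0f(v)\,dz\sim4\kappa|y|^{1/2}$, which is the first assertion.

If $f$ is nonincreasing near $1$, then $f(v)$ is monotone near $-\infty$. Hence
$f(v(y))$ lies between the averages of $f(v)$ over $[(1+\eps)y,y]$ and over
$[y,(1-\eps)y]$. Letting $y\to-\infty$ and then $\eps\to0$, we obtain \eqref{flux}.

If $f\in C^1([0,1])$ and $f'(1)<0$, we apply Lemma~\ref{tail} to \eqref{linearized}
with $b=-f'(1)$. This gives the first formula in \eqref{asyneg}, and the second
follows by integration.
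\end{proof}

\subsection{The side of the invaded state}

\begin{propo}\label{ahead}
Part {\rm (vi)} of Theorem~{\rm\ref{Main}} holds.
\end{propo}

\begin{proof}
By Proposition~\ref{fast}, $c\ge\sigma(0)\ge2a$.

\smallskip
{\it Step $1$. The case $a<0$.} Let $b=-a$. For large $y$ we have $f(v)+bv/2\le0$.
Thus \eqref{resolvent} gives $v\le CR_{b/2}*\one_{(-\infty,y_0)}$ for some $y_0$, and
hence $\int v\,dm<\infty$. The function $\psi(y):=e^{-cy}\phi(-y)$ is therefore
integrable, with $\int\psi\,dy=c\int v\,dm$. By \eqref{linearized} and
$R_b(-t)=e^{ct}R_b(t)$, it satisfies $\psi=R_b*(q\psi)$ with $q(y)=f'(v(-y))+b$.
Lemma~\ref{tail} yields
$$
-v'(y)\sim\frac{c\kappa}b\Big(\int v\,dm\Big)\,y^{-3/2}e^{-cy}\quad\text{ as }y\to+\infty.
$$
The formula for $v$ follows by integration.

\smallskip
{\it Step $2$. The Laplace transform.} From now on $a\ge0$. Let
$\Lambda\in[0,+\infty]$ be the supremum of the numbers $\lambda\geq0$ such that
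$v=O(e^{-\lambda y})$ at $+\infty$.

If $a>0$, then $\Lambda>0$. Indeed, take $b=\|f'\|_\infty$, so that $f(v)+bv\ge0$.
Choose $T$ such that $\eta:=(b+a/2)\int_{-T}^TR_b>1$. For large $y$,
\eqref{resolvent} and the monotonicity of $v$ give $v(y)\ge\eta\,v(y+T)$, which
implies exponential decay.

In the rest of this step and in Steps 3 and 4 we assume that $\Lambda>0$. Let
$g:=f(v)-av=O(v^{1+\gamma})$, and write
$\widehat w(\lambda)=\int e^{\lambda y}w(y)\,dy$. The function $\widehat v$ is
holomorphic for $0<{\rm Re}\,\lambda<\Lambda$, and $\widehat g$ is holomorphic for
$0<{\rm Re}\,\lambda<(1+\gamma)\Lambda$. By \eqref{laplace} and \eqref{integral},
\begin{equation}\label{transform}
\big(\omega(\lambda)-a\big)\,\widehat v(\lambda)=\widehat g(\lambda)
\qquad\text{ for }0<{\rm Re}\,\lambda<\min\{\Lambda,c\}.
\end{equation}

\smallskip
{\it Step $3$. The case $0<\Lambda<c$.} In the strip $0<{\rm Re}\,\lambda<c$, the
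function $\omega-a$ has no zeros if $a=0$. It has the two simple zeros $\lambda_\pm$
if $0<2a<c$, and one double zero at $c/2$ if $2a=c$. Moreover
$|\omega(\lambda)|\ge|{\rm Im}\,\lambda|$, while $\widehat g$ is bounded on closed
substrips and square integrable on vertical lines. Hence $\widehat g/(\omega-a)$
tends to $0$ as $|{\rm Im}\,\lambda|\to\infty$, uniformly on closed substrips, and it
is integrable on the vertical lines that avoid its poles. In the inversion formula
for $\widehat v$ we may thus move the line of integration from
${\rm Re}\,\lambda=\Lambda-\eps$ to ${\rm Re}\,\lambda=\Lambda+\eps$, for small
$\eps>0$. We obtain
$$
v(y)=p(y)\,e^{-\Lambda y}+O(e^{-(\Lambda+\eps)y}),
$$
where the polynomial $p$ comes from the residue at $\Lambda$. By the definition of
$\Lambda$, $p\not\equiv0$. Therefore $a>0$ and $\Lambda\in\{\lambda_-,\lambda_+\}$.
The polynomial $p$ is constant if $2a<c$, and has degree at most one if $2a=c$. Its
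leading coefficient is positive, since $v>0$.

\smallskip
{\it Step $4$. The case $\Lambda\ge c$.} Now $\widehat g$ is holomorphic near $c$. On
the real interval $(0,c)$ the function $\widehat v$ is convex, and
$\liminf_{\lambda\uparrow c}\widehat v(\lambda)>0$. If $a>0$, then \eqref{transform}
gives $\widehat g(c)<0$. Since $\omega'(\lambda)\to-\infty$ as $\lambda\uparrow c$,
we would get
$$
\widehat v\,'=\frac{\widehat g\,'}{\omega-a}-\frac{\widehat g\,\omega'}{(\omega-a)^2}
\longrightarrow-\infty\quad\text{ as }\lambda\uparrow c,
$$
which contradicts convexity. Hence $a=0$ and $g=f(v)$. By \eqref{transform},
$\widehat g(\lambda)$ is bounded below by a positive multiple of $\sqrt{c-\lambda}$
as $\lambda\uparrow c$. Since $\widehat g$ is differentiable at $c$, this forces
$\widehat g(c)>0$.

From $K_0'=-K_1$ we find $R_0(t)=\pi^{-1}e^{-ct/2}K_0(c|t|/2)$. Thus
$R_0(t)\le C|t|^{-1/2}$ in $\R$, and $R_0(t)\sim(\pi c|t|)^{-1/2}$ as $t\to-\infty$.
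Since $v\le Ce^{-cy/2}$, \eqref{laplace} shows that $P_h*v\to0$ as $h\to\infty$.
Hence \eqref{integral} becomes $v=R_0*g$, that is,
$$
e^{cy}v(y)=\int_\R R_0(z-y)\,e^{cz}g(z)\,dz .
$$
The integral converges absolutely, because $e^{cz}g(z)$ decays exponentially at both
ends. For the same reason the region $z>y/2$ contributes an exponentially small
term. By dominated convergence in the region $z<y/2$,
$$
y^{1/2}e^{cy}v(y)\longrightarrow\widehat g(c)/\sqrt{\pi c}>0\quad\text{ as }y\to+\infty .
$$

\smallskip
{\it Step $5$. Conclusion.} If $a>0$, Steps 2 and 4 show that Step 3 applies. This
settles the case $2a=c$. If $0<2a<c$, then $\lambda_-<c/2<\lambda_+$. Thus
$\Lambda=\lambda_+$ exactly when $v\in L^2(m)$, which by Proposition~\ref{fast} means
$c=\sigma(0)$.

If $a=0$, Step 3 shows that either $\Lambda=0$ or $\Lambda\ge c$. A decreasing
function in $L^2(m)$ is $O(e^{-cy/2})$. Hence the second alternative holds exactly
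when $v\in L^2(m)$, that is, when $c=\sigma(0)$. In that case Step 4 gives the
asymptotics.
\end{proof}

\section{Proof of Theorem \ref{Main} and Corollary \ref{speeds}}\label{final}

\begin{proof}[Proof of Theorem \ref{Main}]
{\em Part $($i$)$}. The sign of the speed is given by Lemma~\ref{sign}. For $c>0$ we
use Propositions~\ref{necessary} and~\ref{sufficient}. For $c=0$ we use
Lemma~\ref{sign} and Proposition~\ref{zero}.

\medskip
{\em Part $($ii$)$}. This is Proposition~\ref{unique}, combined with \eqref{reflect}
when $c<0$.

\medskip
{\em Part $($iii$)$}. By \eqref{reflect}, we may assume that $c\ge0$; this is
automatic when $f\ge0$. The trace $v$ is strictly decreasing by
Proposition~\ref{unique}. The formulas $u=P_x*v$ and $-u_x=P_x*f(v)$ give the
monotonicity of $u$, its limits in $y$, and the sign of $u_x$. If $c>0$, for each
$\eps>0$ we have $v\le\eps+C_\eps e^{-cy/2}$. By \eqref{laplace},
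$u\le\eps+C_\eps e^{-c(x+y)/2}$. Hence $u\to0$ as $x\to+\infty$.

\medskip
{\em Part $($iv$)$}. By Proposition~\ref{strict}, $v\in\HH$, and so
$u=P_x*v\in e^{-cy/2}H^1(\RR)$. Inequality \eqref{gain} with $\tilde f=f$ gives
$\sigma(0)\ge c$, and thus $c=\sigma(0)$. If $\tilde F\not\equiv F$, it gives
$\tilde\sigma(0)>c$, because $v$ takes all values in $(0,1)$. Since
$\tilde F(1)\ge F(1)>0$, part (i) shows that every front for $\tilde f$ has speed at
least $\tilde\sigma(0)$.

\medskip
{\em Parts $($v$)$ and $($vi$)$}. These are Propositions~\ref{behind}
and~\ref{ahead}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{speeds}]
By Theorem~\ref{Main}(i), $\CC$ is the set of $c>0$ that satisfy \eqref{criterion}.
We use \eqref{poincare} and \eqref{sigma2} with $c=1$. Inserting in \eqref{sigma2} a
small multiple of a nonnegative test function, we see that $\sigma(\theta)=+\infty$
if $f(\theta)>0$. Inserting a smooth approximation of $\one_{(0,1)}$, we see that
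$\sigma(\theta)>0$ if $F(1)>F(\theta)$.

Parts (a) and (c) follow from these two facts, from \eqref{poincare}, and from the
first statement of Proposition~\ref{fast}.

\medskip
{\em Part $($b$)$}. We must show that $\sigma(0)<\sigma(\theta)$ for
$0<\theta\le\beta$. Let $\varphi\in\HH_0$ satisfy $0\le\varphi\le1$ and
$N:=\int F(\varphi)\,dm>0$. Write $\varphi=\varphi_1+\varphi_2$, with
$\varphi_1=(\varphi-\theta)^+$ and $\varphi_2=\min\{\varphi,\theta\}$. Both are
nondecreasing functions of $\varphi$, and so
$Q(\varphi)\ge Q(\varphi_1)+Q(\varphi_2)$. Let $M:=\max F$. Since $F\le0$ in
$[0,\theta]$, we have $F(\varphi)\le F_\theta(\varphi_1)$ and
$F(\varphi)\le M\varphi_2^2/\theta^2$. Therefore $Q(\varphi_1)\ge2N/\sigma(\theta)$
by \eqref{sigma2}, and $Q(\varphi_2)\ge\theta^2N/(2M)$ by \eqref{poincare}. Dividing
by $2N$ and taking the infimum in $\varphi$, we conclude that
$$
\frac1{\sigma(0)}\ge\frac1{\sigma(\theta)}+\frac{\theta^2}{4M}.
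$$
Hence $\sigma(0)$ is finite and belongs to $\CC$.

\medskip
{\em Part $($d$)$}. Let $\eta$ be the modulus of continuity of $f'$. If
$f(\theta)\le0$, then for $0\le t\le1-\theta$ we have
$$
f(\theta+t)\le t\max_{[\theta,1]}|f'|\quad\text{ and }\quad
f(\theta+t)\le f(t)+\eta(\theta)\,t .
$$
By \eqref{poincare} and \eqref{sigma2}, it follows that
\begin{equation}\label{twobounds}
\sigma(\theta)\le2\max_{[\theta,1]}|f'|\quad\text{ and }\quad
\sigma(\theta)\le\sigma(0)+2\eta(\theta)\qquad\text{ if }f(\theta)\le0 .
\end{equation}
If $f(\theta_n)\le0$ along a sequence $\theta_n\downarrow0$, the second bound and
\eqref{criterion} give $\CC=\{\sigma(0)\}$.

Assume now that $f>0$ in $(0,\delta)$. We claim that $f>0$ also in some interval
$(1-\delta',1)$. Since a front exists, Lemma~\ref{sign} gives $f'(1)\le0$. The claim
is clear if $f'(1)<0$. If $f'(1)=0$, it follows from the first bound in
\eqref{twobounds}, because $\sigma(\theta)>\sigma(0)>0$ for all $\theta\in(0,1)$.

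Thus, in $(0,1)$, $\sigma=+\infty$ outside a compact subinterval. Being a supremum of
continuous functions of $\theta$, $\sigma$ is lower semicontinuous, and so it attains
its infimum $c^*$ over $(0,1)$. Hence $\CC=[\sigma(0),c^*)$. By \eqref{twobounds},
$c^*$ is finite if and only if $f(\theta)\le0$ for some $\theta\in(0,1)$, that is, if
and only if $f$ has a zero in $(0,1)$.
\end{proof}

\end{document}
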